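# Word-representable graphs beyond two cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srinivasan and Hariharasubramanian characterized word-representable co-bipartite graphs by forbidden induced subgraphs and gave a linear-time recognition algorithm. We extend both results to all graphs of independence number at most two. The additional word-representable graphs are proper circular-arc graphs, and the additional minimal obstructions are one infinite family and one graph on seven vertices. We count both classes asymptotically and find that two fifths of the larger class is not co-bipartite. We also prove that recognition is NP-complete for graphs partitioned into k cliques, for every fixed k ≥ 4.

## 1. Known results and new results

Graphs are finite and simple. We write α(G) for the independence number, $\overline G$ for the complement, + for disjoint union and ∼ for adjacency. "Contains" always refers to induced subgraphs.

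A graph is *word-representable* if there is a word using all its vertices in which two distinct letters alternate exactly when they are adjacent. This property is hereditary. The word can be chosen *uniform*, meaning that all letters occur equally often [5]. A graph is word-representable if and only if it has a *semi-transitive* orientation [4]. This is an acyclic orientation in which every directed path whose ends are adjacent spans a clique. Recognition is NP-complete in general [4].

A binary matrix has *circularly compatible ones* if its rows and columns can be cyclically ordered so that:

- the ones in each row and each column form a circular interval;
- the first positions of the nonconstant rows go monotonically at most once around the circle, and so do the last positions.

We describe obstructions through their complements, using the following graphs.

- $B_k$, for $k\ge3$, is obtained from the bipartite graph $C_{2k}+K_1$ by exchanging edges and non-edges between the two sides. In particular, $B_3$ is the claw with every edge subdivided once.
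- $F_1$ is a 4-cycle $abcd$ with pendant edges $aa',bb',cc'$.
- $F_1'$ and $F_1''$ are obtained from $F_1$ by adding a vertex with neighbourhood $\{a'\}$ and $\{b,d\}$, respectively.
- $F_2$ consists of two 4-cycles $xpp'y$ and $xqq'y$ sharing the edge $xy$, together with a pendant edge $xz$.
- $\Theta$ is a 6-cycle together with a vertex adjacent to exactly two opposite vertices of the cycle.

Put
$$\mathcal B=\{B_k,\ C_{2k}+K_1:k\ge3\}\cup\{F_1+K_1,\ F_2+K_1,\ F_1',\ F_1''\}.$$

The best previous result builds on Safe's matrix theorem [6].

**Theorem A (Srinivasan and Hariharasubramanian [1]).** *Let G be partitioned into two cliques, and let M be the adjacency matrix between them. The following are equivalent: G is word-representable; M has circularly compatible ones; $\overline G$ contains no member of $\mathcal B$. All these obstructions are minimal, and the property can be tested in linear time.*

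In the notation of [1], the members of $\mathcal B$ are the complements of the graphs $CG(M)$ for $M=M_I^*(k)$, $\overline{M_I^*(k)}$, $\overline{Z_2^*}$, $Z_3^*$, $Z_5$, $Z_2^*$, in that order.

Das and Hariharasubramanian described the semi-transitive orientations of co-bipartite graphs [2]. They also proved that word-representable co-bipartite graphs need at most three copies of each letter, and that there are $2^{O(n\log n)}$ labelled ones [3]. The paper [1] asks for extensions to k ≥ 3 cliques and for an enumeration.

Our main theorem replaces the hypothesis that $\overline G$ is bipartite by the hypothesis that $\overline G$ is triangle-free. Put
$$\mathcal O=\mathcal B\cup\{C_{2k+1}+K_1:k\ge2\}\cup\{\Theta\}.$$

**Theorem 1.** *For a graph G with α(G) ≤ 2, the following are equivalent.*

1. *G is word-representable.*
2. *G is a proper circular-arc graph, or G is co-bipartite and its matrix has circularly compatible ones.*
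3. *$\overline G$ contains no member of $\mathcal O$.*

*The complements of the members of $\mathcal O$ are exactly the minimal non-word-representable graphs with α ≤ 2. Word-representability of graphs with α ≤ 2 can be tested in linear time.*

The next theorem answers the question about k cliques negatively for every k ≥ 4, under standard complexity assumptions.

**Theorem 2.** *For every fixed k ≥ 4, word-representability is NP-complete for graphs given with a partition into k cliques. This holds even when the edges between any two of the cliques form a matching. Consequently, unless NP = coNP, the word-representable graphs among them cannot be characterized by a family of forbidden induced subgraphs whose membership problem is in NP.*

The third theorem answers the enumeration question asymptotically. It also measures how much Theorem 1 adds to Theorem A.

**Theorem 3.** *Let $a_n$ be the number of unlabelled word-representable n-vertex graphs with α ≤ 2, and let $b_n$ be the number that are co-bipartite. Then*
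$$b_n=(1+o(1))\,\frac1{16}\binom{2n}{n},\qquad a_n=(1+o(1))\,\frac5{48}\binom{2n}{n}.$$

We do not determine the complexity for three cliques or for α = 3.

### Facts on proper circular-arc graphs

A *proper circular-arc graph* is the intersection graph of arcs of a circle, none containing another. These graphs can be recognized in linear time [8].

Each of them has a proper model with distinct endpoints in which no two arcs cover the circle [9, Chapter 8]. Reading the endpoints around the circle gives a representing word with two copies of each letter. Thus proper circular-arc graphs are word-representable.

We use Tucker's forbidden subgraph theorem in the following special case. His other obstructions have independence number at least three.

**Theorem B (Tucker [7]).** *The complement of a triangle-free graph H is a proper circular-arc graph if and only if H contains none of $C_{2k}$ $(k\ge3)$, $C_{2k+1}+K_1$ $(k\ge2)$, $B_3$, $F_1$, $F_2$.*

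## 2. The structure theorem

We turn a representing word into a periodic partial order. Orders satisfying (P1) and (P2) below are Galashin's *affine posets* [10]. They are related to the toric posets of Develin, Macauley and Reiner [11].

For a graph with vertex set V, put $P=V\times\mathbb Z$ and $\tau(v,i)=(v,i+1)$. The elements $(v,i)$ are the *lifts* of v.

**Lemma 4.** *If G is word-representable, then P has a partial order with the following properties.*

- **(P1)** *τ is an order automorphism, and $x<\tau x$ for all x.*
- **(P2)** *For all x, y there is an integer t with $x<\tau^t y$.*
- **(P3)** *For distinct vertices u, v and any lift x of u, the following are equivalent:*
  - *(a) $u\sim v$;*
  - *(b) some lift y of v satisfies $x<y<\tau x$;*
  - *(c) every lift of u is comparable with every lift of v.*

*Proof.* Let $n=|V|$, and let w be a representing word with k copies of each letter. In the two-way infinite word $W=\cdots www\cdots$, number the occurrences of each letter consecutively by the integers. Let $\pi(v,i)$ be the position of occurrence i of v. Define
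$$x<y\iff \pi(\tau^t x)<\pi(\tau^t y)\ \text{ for all }t\in\mathbb Z.$$
This is a strict partial order satisfying (P1). Since $\pi(v,i+k)=\pi(v,i)+kn$, the quantity $\pi(v,i)-ni$ is bounded. This gives (P2).

As w is uniform, two letters alternate in w if and only if they alternate in W. Condition (b) says exactly that they alternate in W. Hence (a) and (b) are equivalent.

If (b) holds, the lifts of u and v form the chain $\cdots<x<y<\tau x<\tau y<\cdots$, so (c) holds. If (c) holds, let y be the least lift of v above x, which exists by (P2). Then $\tau^{-1}y<x$, so (b) holds. ∎

The lift y in (b) is unique, by (P1).

**Proposition 5.** *A word-representable graph with α ≤ 2 is co-bipartite or a proper circular-arc graph.*

*Proof.* Let G be such a graph on n vertices, and suppose that it is not co-bipartite. Take the order from Lemma 4, and let Γ be its incomparability graph.

By (P1) and (P3), an antichain consists of lifts of distinct, pairwise nonadjacent vertices. It therefore has at most two elements. By Dilworth's theorem, every finite subset of P is a union of two chains. Hence Γ has no odd cycle and is bipartite.

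No proper 2-colouring of Γ is invariant under τ. Such a colouring would give all lifts of a vertex the same colour, and by (P3) it would partition G into two cliques.

*Step 1: Γ is connected.* The map τ permutes the components of Γ. Suppose no component is fixed by a positive power of τ. Then we could colour one component in each orbit and transport the colouring by τ, obtaining an invariant colouring. So $\tau^mK=K$ for some component K and some $m\ge1$.

Suppose $y\notin K$. Then y is comparable with every element of K. By (P1) and (P2), K has elements below y and elements above y. Since K is connected, some edge of Γ joins an element below y to an element above y. This contradicts transitivity, so $K=P$.

*Step 2: a cyclic order on V.* The bipartition of Γ is unique and τ does not preserve its classes. Hence the classes are chains X and τX.

The lifts of each vertex alternate between these chains, so X consists of n orbits of $\tau^2$. By (P1) and (P2), each orbit meets any interval $[x,\tau^2x)$ of X exactly once. We can therefore list X in increasing order as $(x_i)_{i\in\mathbb Z}$, with $x_{i+n}=\tau^2x_i$. Let $v_i$ be the vertex with lift $x_i$. Then $v_0,\dots,v_{n-1}$ are all the vertices.

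Define
$$r(i)=\max\{j:x_j<\tau x_i\}.$$
This function is nondecreasing, and $r(i+n)=r(i)+n$. Since $x_i<\tau x_i<x_{i+n}$, we have $i\le r(i)<i+n$. For later use, note that $x_{r(r(i))}<\tau x_{r(i)}<\tau^2x_i$, so $r(r(i))<i+n$.

*Step 3: adjacency.* Let $i<j<i+n$. We determine when a lift $\tau^t x_j$ of $v_j$ lies between $x_i$ and $\tau x_i$.

- For $t\ge1$ it lies above $\tau x_i$, and for $t\le-2$ it lies below $x_i$.
- For $t=0$ the condition is $x_j<\tau x_i$.
- For $t=-1$ the upper inequality is automatic. The lower one is equivalent to $x_{i+n}<\tau x_j$.

By (P3),
$$v_i\sim v_j\iff j\le r(i)\ \text{ or }\ i+n\le r(j)\qquad(i<j<i+n).\tag{1}$$

*Step 4: the arcs.* Put
$$\rho(i)=r(i)+\frac{i+n-r(i)}{n+1}.$$
Then $\lfloor\rho(i)\rfloor=r(i)$, the function ρ is strictly increasing, and $\rho(i+n)=\rho(i)+n$. Assign to $v_i$ the arc $[i,\rho(i)]$ of $\mathbb R/n\mathbb Z$. Both endpoints increase strictly with i, so no arc contains another. Two arcs meet exactly when one contains the initial point of the other. By (1), their intersection graph is G. ∎

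## 3. The minimal obstructions

**Lemma 6.** *Let H be triangle-free and not bipartite. If H contains no member of $\mathcal O$, then it contains none of $C_{2k}$ $(k\ge3)$, $F_1$, $F_2$.*

*Proof.* Say that a cycle *misses* a vertex if that vertex is neither on the cycle nor adjacent to it. The vertex set of any odd cycle of H contains an induced odd cycle of length at least five. Since H contains no $C_{2k+1}+K_1$,
$$\text{no odd cycle of }H\text{ misses a vertex.}\tag{2}$$

Suppose H contains one of the listed bipartite graphs, say F. Since $F+K_1\in\mathcal O$, every vertex outside F has a neighbour in F. One of the following must occur.

- **(I)** A vertex v outside F has neighbours in both sides of F.
- **(II)** Two adjacent vertices u, v outside F have all their F-neighbours in the same side of F.

Otherwise, colouring each outside vertex oppositely to its neighbours in F would properly 2-colour H. In (II), the two neighbourhoods in F are nonempty, and they are disjoint because H is triangle-free.

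**Case 1: F is a cycle of even length ℓ ≥ 6.**

*(I).* The neighbours of v cut F into paths of length at least two. One of them, Q, has odd length. The other path Q′ in F with the same ends also has odd length at least three.

If Q′ had length at least five, its two middle vertices would have no neighbour in Q. Applying (2) to the cycle formed by Q and v, both would be adjacent to v, giving a triangle. So Q′ has length three, and v has no neighbour in its interior. The same argument now shows that Q has length three. Thus F and v induce Θ, a contradiction.

*(II).* Number F cyclically so that $0,1,\dots,g$ is a shortest path in F from a neighbour of u to a neighbour of v. Then g is even and $2\le g\le\ell/2$. This path forms an odd cycle with u and v.

If $\ell-g\ge6$, this cycle misses $g+3$. Hence $\ell-g=4$. By (2), the vertex $g+2$ is adjacent to u or v, and by symmetry we may assume it is adjacent to u. Minimality then gives $g=2$. Now $\{0,1,2,3,4,u,v\}$ induces Θ, a contradiction.

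In the remaining cases we may use that H contains no $C_6$.

**Case 2: $F=F_1$.** Its sides are $\{a,c,b'\}$ and $\{b,d,a',c'\}$. Since H contains no $C_6$,
$$\text{an outside vertex adjacent to }a'\text{ and }c'\text{ is adjacent to }b.\tag{3}$$

*(I).* Suppose $v\sim b'$. Then $v\not\sim b$, and by symmetry v is adjacent to some $s\in\{d,a'\}$. By (2), the cycle $vb'bas$ forces $v\sim c'$. The cycle $vb'bcc'$ then forces $v\sim a'$, contradicting (3).

So $v\not\sim b'$. By symmetry and triangle-freeness, we may assume that v is adjacent to a and c′. The cycle $vadcc'$ then misses b′.

*(II), side $\{a,c,b'\}$.* If neither u nor v is adjacent to b′, we may assume $u\sim a$ and $v\sim c$. Then $uadcv$ misses b′. Otherwise we may assume $u\sim b'$ and $v\sim a$. Then $ub'bav$ misses c′.

*(II), side $\{b,d,a',c'\}$.* If both u and v have neighbours on the path $a'adcc'$, we obtain an odd cycle missing b′. So we may assume that b is the only neighbour of v in F. Then $u\not\sim b$, and by symmetry u is adjacent to some $s\in\{d,a'\}$. The cycle $uvbas$ forces $u\sim c'$. The cycle $uvbcc'$ then forces $u\sim a'$, contradicting (3).

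**Case 3: $F=F_2$.** Its sides are $\{x,p',q'\}$ and $\{y,p,q,z\}$. Since H contains no $C_6$, every outside vertex t satisfies
$$t\sim p',q'\ \Rightarrow\ t\sim x,\qquad t\sim p,q\ \Rightarrow\ t\sim y.\tag{4}$$

*(I).* Since x is adjacent to the whole opposite side, $v\not\sim x$. We may assume $v\sim p'$, and then $v\not\sim q'$ by (4). By triangle-freeness, v is adjacent to z or q. If $v\sim z$, the cycle $vp'pxz$ misses q′. Otherwise the cycle $vp'yq'q$ misses z.

*(II), side $\{x,p',q'\}$.* If both u and v have neighbours in $\{p',q'\}$, they form with the path $p'yq'$ a 5-cycle missing z. So we may assume that x is the only neighbour of v in F and that $u\sim p'$. By (4), $u\not\sim q'$. Then $up'pxv$ misses q′.

*(II), side $\{y,p,q,z\}$.* Let s and t be any neighbours in F of u and v, respectively. The cycle $usxtv$ misses neither p′ nor q′. Therefore
$$y\in\{s,t\}\quad\text{or}\quad\{s,t\}=\{p,q\}.\tag{5}$$

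If $u\sim p$ and $v\sim q$, then (5) shows that neither is adjacent to z, and the 7-cycle $upp'yq'qv$ misses z. By symmetry, the second alternative in (5) never occurs. We may therefore assume that y is the only neighbour of v in F.

If $u\sim p$, the cycle $upp'yv$ forces $u\sim q$, contradicting (4). So $u\not\sim p$, and likewise $u\not\sim q$. The three paths $yp'p$, $yq'q$ and $yvu$ now induce $B_3$, a contradiction. ∎

### Proof of Theorem 1

Theorem A and Proposition 5 give 1 ⇒ 2. Theorem A and the representability of proper circular-arc graphs give 2 ⇒ 1.

Suppose 1 and 2 hold. By heredity and Theorem A, $\overline G$ contains no member of $\mathcal B$. The other members of $\mathcal O$ are not bipartite. Their complements are not proper circular-arc graphs, by Theorem B and the fact that Θ contains $C_6$. Both alternatives in 2 therefore exclude them, and 3 holds.

Suppose 3 holds. If $\overline G$ is bipartite, Theorem A gives 2. Otherwise Lemma 6 and Theorem B show that G is a proper circular-arc graph.

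For minimality, the members of $\mathcal B$ are covered by Theorem A. A proper induced subgraph of $C_{2k+1}+K_1$ is a cycle or a union of paths, so it contains no member of $\mathcal O$. The only member of $\mathcal O$ with fewer than seven vertices is $C_5+K_1$. It cannot be obtained by deleting a vertex of Θ, because Θ has minimum degree two.

Finally, if G has n vertices, m edges and α(G) ≤ 2, then Mantel's theorem gives $m\ge\binom n2-n^2/4$. So we can construct $\overline G$ and test whether it is bipartite in time $O(n+m)$. If it is, use the algorithm of Theorem A. If it is not, use the algorithm of [8]. ∎

## 4. Four cliques

Fix the order from Lemma 4 for a word-representable graph. Let Q be a clique, let $u\in Q$, and let x be a lift of u. Every other vertex of Q has exactly one lift between x and τx, and these lifts form a chain. This defines a linear order $<_u$ on $Q\setminus\{u\}$. By (P1), it does not depend on x.

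**Lemma 7.** *Suppose the edges between disjoint cliques Q and Q′ form a matching. If uu′, vv′, ww′ are three of these edges, with $u,v,w\in Q$, then*
$$v<_u w\iff v'<_{u'}w'.$$

*Proof.* For a lift x of a matched vertex of Q, let x′ be the lift of its partner with $x<x'<\tau x$. The map $x\mapsto x'$ commutes with τ.

Let $x<y$ be lifts of different matched vertices of Q. Since Q′ is a clique, x′ and y′ are comparable. If $y'<x'$, then $x<y<y'<x'<\tau x$. By (P3), the vertex with lift x would have two neighbours in Q′, which is impossible. So $x'<y'$.

It follows that $x<y<z<\tau x$ implies $x'<y'<z'<\tau x'$. This proves the forward implication. Exchanging v and w gives the converse. ∎

### Proof of Theorem 2

Membership in NP is known [4]. We reduce from Betweenness, which is NP-complete [12]. An instance consists of a finite set S and triples $(a_t,b_t,c_t)$ of distinct elements, for $1\le t\le m$. It asks for a linear order of S in which each $b_t$ lies between $a_t$ and $c_t$.

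We copy the unknown order many times and test one triple on each copy. This idea is familiar from hardness proofs in graph drawing, such as [13].

**Construction.** Take a new symbol ∗ and put $U=\{0,\dots,m\}\times(S\cup\{*\})$. Define partial injections f and g on U as follows. For $1\le t\le m$, let
$$f(t-1,s)=(t,s)\qquad(s\in S\cup\{*\}),$$
$$g(t-1,*)=(t,*),\qquad g(t-1,a_t)=(t,b_t),\qquad g(t-1,b_t)=(t,c_t).$$

The graph G consists of four cliques $Q_i=\{u^i:u\in U\}$, for $i=0,1,2,3$, and the following matchings:

- $u^0u^i$ for all $u\in U$ and $i=1,2,3$;
- $u^1f(u)^3$ whenever $f(u)$ is defined;
- $u^2g(u)^3$ whenever $g(u)$ is defined.

It can be constructed in polynomial time.

**A representation gives a solution.** Suppose G is word-representable. For $0\le t\le m$, define a linear order on S by
$$s\prec_t s'\iff (t,s)^0<_{(t,*)^0}(t,s')^0.$$
By Lemma 7, using $Q_1$, $Q_2$ or $Q_3$ in place of $Q_0$ gives the same order. Applied to the matching given by f, the lemma shows that $\prec_{t-1}$ and $\prec_t$ coincide. Call the common order ≺.

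Applied to the matching given by g, the lemma gives $a_t\prec b_t\iff b_t\prec c_t$ for every t. So ≺ solves the instance.

**A solution gives a representation.** Order S according to a solution, put ∗ first, and order U lexicographically. Then f and g are strictly increasing on their domains. Moreover, $f(u)>u$ and $g(u)>u$ wherever they are defined.

Orient each clique by the order of U. Orient each edge between $Q_i$ and $Q_j$, for $i<j$, towards $Q_j$. This orientation is acyclic. Consider a directed path of length at least two whose ends are joined by an arc.

- Suppose the arc lies inside one $Q_i$. A path cannot return to a clique after leaving it, so the whole path lies in $Q_i$ and spans a clique.
- Suppose the arc is $u^0\to u^i$. The U-coordinate stays constant on arcs leaving $Q_0$ and increases strictly on all other arcs. A path leaves $Q_0$ at most once, so our path has ends with different U-coordinates. This is impossible.
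- Suppose the arc is $u^1\to f(u)^3$. The path stays in $Q_1\cup Q_3$ and uses one matching arc $v^1\to f(v)^3$, where $u\le v$ and $f(v)\le f(u)$. Strict monotonicity gives $v=u$, so the path has length one. This is impossible. The same argument applies to g.

The orientation is therefore semi-transitive. For k > 4, add k − 4 isolated vertices.

For the last assertion, suppose there were a forbidden family whose membership problem is in NP. An induced subgraph, together with a certificate of its membership, would certify non-representability. An NP-complete problem would then lie in coNP. ∎

## 5. Enumeration

Put $\beta=\binom{2n}{n}$ and $L=n^{3/4}$, and let n be large.

A *(p,q)-map* is a nondecreasing function $f:\mathbb Z\to\mathbb Z$ with $f(i+p)=f(i)+q$. It describes a periodic lattice path with p horizontal and q vertical steps per period. Up to adding multiples of q, it is given by $f(0)\bmod q$ and by p nonnegative increments with sum q. The number of these classes is
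$$\nu(p,q)=q\binom{p+q-1}{q}=\frac{pq}{p+q}\binom{p+q}{p}.$$

Call f *flat* if $|f(i)-f(0)-iq/p|\le n^{2/3}$ for all i. Uniformly for $n/3\le p,q\le n$, a proportion $1-o(1)$ of the classes are flat. To see this, encode the increments by a uniformly random arrangement of q stars and p − 1 bars. By Hoeffding's inequality for sampling without replacement [14] and a union bound, with probability $1-o(1)$ the number of stars in every prefix is within $n^{0.6}$ of its mean. This implies flatness.

For (p,q)-maps f and g, let $M(f,g)$ be the $\mathbb Z_p\times\mathbb Z_q$ matrix whose row i has its ones in
$$R_i=\{j\bmod q:f(i)\le j<g(i)\}.$$

**Lemma 8.** *Suppose $L\le g-f\le q-L$, and all increments of f + g are less than L. Then $M(f,g)$ has circularly compatible ones, and:*

- *(a) equal rows form consecutive blocks, and the numbers $|R_i\triangle R_{i'}|$ determine the cyclic order of these blocks up to reversal;*
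- *(b) the cyclic order of the rows determines that of the columns, up to permuting equal columns;*
- *(c) consecutive rows have a common zero, and every column has a zero.*

*Proof.* Put $s=f+g$. Suppose the integer intervals $[f(i),g(i))$ and $[f(i'),g(i'))$ meet, and their union has fewer than q elements. Monotonicity then gives
$$|R_i\triangle R_{i'}|=|s(i)-s(i')|.$$
Every row has at least L ones and at least L zeros. So the supposition holds whenever $|s(i)-s(i')|<L$, and in particular consecutive rows have a common zero. It also holds whenever $|R_i\triangle R_{i'}|<L$, after changing i′ by a suitable multiple of p.

Place row i at the point $s(i)$ of a circle of length $2q\ge4L$. We have shown that the size of the symmetric difference equals the circular distance whenever either is less than L. Consecutive occupied points are less than L apart. Hence two distinct rows occupy consecutive points exactly when their symmetric difference has size $d<L$ and no third distinct row has symmetric differences with them of total size d. This proves (a).

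Column j is the image modulo p of the integer interval $\{i:f(i)\le j<g(i)\}$. Both ends of this interval are nondecreasing in j. If i is largest with $f(i)\le j$, the hypotheses give $j\in R_i$ and $j\notin R_{i+1}$, modulo q. So each column is a nonempty proper circular interval. This completes (c) and shows that the matrix has circularly compatible ones. Sorting the columns cyclically by their first row, with ties broken by length, gives (b). ∎

### Proof of Theorem 3

**Co-bipartite graphs.** Let $p+q=n$ with $1\le p\le q$. A *model* is a pair (f,g) of (p,q)-maps with $0<\max(g-f)\le q$, taken up to adding the same multiple of q to both. Once f is fixed, each class of maps has exactly one admissible representative g. So there are $\nu(p,q)^2$ models. The graph of a model consists of two cliques joined according to $M(f,g)$.

Every word-representable co-bipartite graph has a model, apart from at most n disjoint unions of two cliques. Indeed, by Lemma 4 the lifts of its two cliques form chains $(x_i)$ and $(y_j)$, with $\tau x_i=x_{i+p}$ and $\tau y_j=y_{j+q}$. Take
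$$f(i)=\min\{j:x_i<y_j\},\qquad g(i)=1+\max\{j:y_j<\tau x_i\}.$$
By (P3) the matrix is $M(f,g)$. The uniqueness of the lift in (P3)(b) gives $g-f\le q$.

A group of order 2pq acts on the models and preserves the isomorphism type of the graph. It is generated by the cyclic shifts of rows, the cyclic shifts of columns, and the reversal
$$(f(i),g(i))\mapsto(1-g(-i),\,1-f(-i)).$$
Each nonidentity element fixes at most $n^{O(1)}2^n$ models. A reversing element determines g from f. A nontrivial shift that fixes a model forces both lattice paths to have a period of at most n/2 steps.

By Burnside's lemma,
$$b_n\le\sum_{p\le q}\frac{\nu(p,q)^2}{2pq}+o(\beta)=\sum_{p\le q}\frac{pq}{2n^2}\binom np^2+o(\beta)=(1+o(1))\frac{\beta}{16}.\tag{6}$$
Here we used that $\sum_{p=0}^n\binom np^2=\beta$, that this sum is symmetric and concentrated on $p=(1/2+o(1))n$, and that each single term is $o(\beta)$.

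For the lower bound, take $n/3\le p<q$. Call a model *regular* if f and g are flat and $L\le g-f\le q-L$. Given the increments, $g(0)-f(0)$ is uniformly distributed modulo q. So a proportion $1-o(1)$ of the models are regular.

Lemma 8 applies to regular models, so their graphs are word-representable by Theorem A. By (c), the complement of such a graph is connected. Its two cliques are therefore determined, and $p<q$ distinguishes them. By (a) and (b), the graph determines its ordered matrix up to the group action, and the ordered matrix determines the model. Each graph thus arises from at most 2pq regular models. This gives a lower bound matching (6).

**Graphs that are not co-bipartite.** For an (n,n)-map r with $i\le r(i)<i+n$, let G(r) be the graph defined by (1). By Step 4 of Proposition 5, it is a proper circular-arc graph. Let $\mathcal R$ be the set of such maps with $r(r(i))<i+n$ for all i and $\alpha(G(r))\le2$. By the proof of Proposition 5, every graph counted by $a_n-b_n$ is G(r) for some $r\in\mathcal R$.

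By (1), an independent triple in G(r) corresponds to integers $i<j<l<i+n$ with
$$r(i)<j,\qquad r(j)<l,\qquad r(l)<i+n.$$
It follows that a flat map belongs to $\mathcal R$ if
$$n/3+L\le r(0)\le n/2-L.\tag{7}$$
A flat map does not belong to $\mathcal R$ if $r(0)<n/3-L$ or $r(0)>n/2+L$. There are $\nu(n,n)=n\beta/2$ maps with $0\le r(0)<n$, and r(0) is uniform and independent of the increments. Hence $|\mathcal R|=(1+o(1))\,n\beta/12$.

The dihedral group of order 2n acts on $\mathcal R$ by relabelling vertices. Rotations send r to $i\mapsto r(i+t)-t$. The reflection $i\mapsto-i$ sends r to the map r′ defined by $j\le r'(i)\iff-i\le r(-j)$. A lattice path fixed by a nonidentity element is determined by its position and at most n of its 2n steps. Burnside's lemma therefore gives
$$a_n-b_n\le\frac{|\mathcal R|}{2n}+o(\beta)=(1+o(1))\frac{\beta}{24}.\tag{8}$$

Now let r be flat and satisfy (7). There are $(1+o(1))\,n\beta/12$ such maps. Put $\lambda(i)=\min\{j:r(j)\ge i\}$, so that $\lambda(i)=i-r(0)+O(n^{2/3})$. The closed neighbourhoods of G(r) are the rows of $M(\lambda,r+1)$, and Lemma 8 applies to this matrix.

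By (c), consecutive vertices have a common non-neighbour. A proper 2-colouring of the complement would therefore give all vertices the same colour, which is impossible. So G(r) is not co-bipartite.

By (a), the graph determines the cyclic order of its vertices, up to reversal and permutations of vertices with equal closed neighbourhoods. Those permutations are automorphisms, and the numbered graph determines r. Each graph thus arises from at most 2n of these maps. This gives a lower bound matching (8).

Since $\frac1{16}+\frac1{24}=\frac5{48}$, the theorem follows. ∎
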